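# Correlated solutions of mean field games and the limits of Nash equilibria under arbitrary information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the convergence problem for symmetric stochastic differential games with bounded coefficients and additive noise, without prescribing what the players know. Each player sees her own state. She may also watch any part of the system, with noise or delay, and receive private messages. We show that the limits of approximate Nash equilibria, over all such information structures, are exactly the correlated solutions of the mean field game in which a mediator draws the flow of measures in advance, monitors a representative player and recommends her actions one at a time. We give explicit rates in both directions, without monotonicity or convexity. An example shows that information can change the limit even in a displacement monotone game with a unique mean field solution.

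## 1. Introduction

A mean field game (MFG) is meant to describe the equilibria of a large game, and these depend on what the players observe. We determine everything that can happen in the limit when the observations are left unspecified.

MFGs were introduced in [LL, HMC]. The convergence of $N$-player Nash equilibria has been studied for a few fixed information structures: each player observes her own state [LL], all the noises [F, L16], or all the states [CDLL, L20, LLF, D]. In the last two cases the limits are weak MFG solutions, whose flow of measures may be random but is observed by the players. Under monotonicity conditions the three formulations are asymptotically equivalent [CJR]. For particular models of partial information, MFG solutions are known to give approximate equilibria; see, e.g., [DF]. We know of no description of the limits when players have general private observations of one another.

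In games with finitely many players, the unknown information is accounted for by correlation. Aumann [A] identified correlated equilibria with the outcomes of rational play under arbitrary private information. In dynamic games the mediator must be allowed to speak during play [Fo, My, vSF]. The same principle underlies informationally robust predictions [BM, MR].

Correlated solutions of MFGs were introduced by Campi and Fischer [CF], who proved convergence and approximation for finite models in which players use only their own states; see also [BCF, Mu]. Stagewise recommendations in discrete time appear in [Z]. In continuous time, Campi, Cannerozzi and Fischer [CCF] defined coarse correlated solutions in open loop strategies, proved their existence and derived approximate $N$-player equilibria from them; optimal ones are studied in [CCT]. In these two works a deviating player never sees the recommendation. Deviations that depend on it are left open in [CCF], which has no convergence theorem.

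Here the mediator draws a flow $\mu$ and a feedback strategy $\lambda$. The representative player is told only the action that $\lambda$ currently prescribes. We require two properties:

- *Optimality*: she cannot gain by deviating on the basis of her past states and recommendations.
- *Consistency*: $\mu_t$ is the conditional law of her state given $\mu$.

The paper makes four contributions.

- Under any information structure, every $\varepsilon$-Nash equilibrium is within $C\delta_N$ of an $(\varepsilon+C\delta_N)$-correlated solution (Theorem 5.1). The rate is $N^{-1/4}$ for interactions through finitely many statistics, and $N^{-1/(d+2)}$ for Lipschitz interactions in dimension $d\ge3$ with square integrable initial states. The coefficients need only be measurable in the state.
- Conversely, every $\varepsilon$-correlated solution is close to an approximate Nash equilibrium under some information structure (Theorem 6.1).
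- For continuous coefficients, the limit laws are exactly those of relaxed correlated solutions (Theorem 7.1). They can form a strictly larger set than the weak MFG solutions.
- Strict Lasry–Lions monotonicity makes the limit independent of information (Corollary 7.2). Displacement monotonicity does not: the linear-quadratic game of [CFS] has exact Nash equilibria, under private signals, that stay arbitrarily far from its unique MFG solution (Proposition 8.1).

The main difficulty is that a deviation changes both the behavior of the others and the information the deviator receives. That few players can be influential at once is the key idea of [L20], with antecedents in [FLP, AS] and an information-theoretic form in [SW]. The proof in [L20] then uses a Markovian projection onto the flow, which our players do not observe. We instead condition on the whole trajectories of $k$ players, in the spirit of the pinning lemma [Mo, RT]. This costs relative entropy of order $k$, shared among all the other players. The converse uses entropic propagation of chaos, as in [L18, J], and the relaxed solutions use the martingale measures of [EM].

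Our characterization concerns all information structures taken together. For a fixed one the limit set may be smaller, as in [L20], and we do not identify it. We do not treat common noise, and we do not claim that $\delta_N$ is optimal.

Section 2 contains the assumptions. Sections 3 and 4 formulate the two games. Convergence and approximation are proved in Sections 5 and 6, and the limit set is identified in Section 7. Section 8 gives examples, and the Appendix contains three technical lemmas.

## 2. Notations and standing assumptions

Fix $T>0$ and $\nu\in\mathcal P(\mathbb R^d)$. Let $\mathcal C=C([0,T];\mathbb R^d)$, and let $\mathbb W$ be the law of a Brownian motion with initial law $\nu$. The space of flows is $\mathcal C(\mathcal P)=C([0,T];\mathcal P(\mathbb R^d))$, with the weak topology on $\mathcal P(\mathbb R^d)$.

We write $H(P|P')$ for relative entropy and $\|P-P'\|=\sup_{|h|\le1}|\int h\,d(P-P')|$. Pinsker's inequality reads $\|P-P'\|^2\le2H(P|P')$.

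A *step process* is an adapted process with finitely many values, constant on the intervals of a deterministic grid. Every progressive process with values in a compact metric space is a limit in measure of step processes.

Let $\mathcal T$ be a countable class of Borel functions on $\mathbb R^d$, bounded by $1$. For measures and for flows, respectively, set
$$\mathsf d(m,m')=\sup_{h\in\mathcal T}\Big|\int h\,d(m-m')\Big|,\qquad D(m,m')^2=\int_0^T\mathsf d(m_t,m'_t)^2dt+\mathsf d(m_T,m'_T)^2 .$$
For laws $\rho,\rho'$ of flows, $\mathcal W(\rho,\rho')$ is the infimum of $(\mathbb E D^2)^{1/2}$ over their couplings.

The data are a drift $b(t,x,m,a)$, a running cost $f(t,x,m,a)$ and a terminal cost $g(x,m)$.

**Assumptions A.**

- (A.1) The action space $A$ is a compact metric space.
- (A.2) $b,f,g$ are Borel and bounded by $K$, and $b,f$ are continuous in $a$.
- (A.3) $b,f,g$ are $K$-Lipschitz in $m$ for $\mathsf d$.

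These hold throughout, except in Section 8.2. Constants $C$ depend only on $K$ and $T$.

Consider random measures $m$ whose mean is the law of $B_t+v$, where $B\sim\mathbb W$, $t\le T$ and $v$ is a random vector with $|v|\le KT$. Let $\hat m_k$ be the empirical measure of $k$ conditionally i.i.d. samples from $m$. Taking the supremum over all such $m$, define
$$r_k^2=\frac1k+\sup\mathbb E\,\mathsf d(\hat m_k,m)^2,\qquad \delta_N=\min_{1\le k\le N/2}\Big(r_k+\sqrt{k/N}\Big).$$

If $\mathcal T$ is finite, then $r_k=O(k^{-1/2})$ and $\delta_N=O(N^{-1/4})$. If $\mathsf d$ is the bounded Lipschitz distance, then $r_k\to0$ because the mean measures are tight, and so $\delta_N\to0$. If moreover $d\ge3$ and $\nu$ has a second moment, then [FG, Theorem 1] and the Efron–Stein inequality give $r_k=O(k^{-1/d})$, so $\delta_N=O(N^{-1/(d+2)})$.

## 3. Formulation of the $N$-player game

We use the weak formulation, in which strategies act through a change of measure.

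**Definition 1 (Information structure).** An *information structure* consists of

1. a filtered probability space $(\Omega,\mathcal F,\mathbb F,\mathbb Q)$;
2. an $\mathbb F$-Brownian motion $X=(X^1,\dots,X^N)$ in $(\mathbb R^d)^N$ with initial law $\nu^{\otimes N}$;
3. filtrations $\mathbb G^1,\dots,\mathbb G^N\subset\mathbb F$ such that $X^i$ is $\mathbb G^i$-adapted.

A *strategy* of player $i$ is an $A$-valued $\mathbb G^i$-progressive process.

Let $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$. Given a profile $\alpha$, put $b^i_t=b(t,X^i_t,\mu^N_t,\alpha^i_t)$ and
$$\frac{d\mathbb P^\alpha}{d\mathbb Q}=\prod_{i=1}^NZ^i,\qquad Z^i=\exp\Big(\int_0^Tb^i_t\cdot dX^i_t-\frac12\int_0^T|b^i_t|^2dt\Big).$$
Under $\mathbb P^\alpha$ we have $dX^i_t=b^i_t\,dt+dW^i_t$, with independent $\mathbb F$-Brownian motions $W^i$. The cost of player $i$ is
$$J^N_i(\alpha)=\mathbb E^{\mathbb P^\alpha}\Big[\int_0^Tf(t,X^i_t,\mu^N_t,\alpha^i_t)dt+g(X^i_T,\mu^N_T)\Big].$$

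**Definition 2 ($\varepsilon$-equilibrium).** The *regret* of player $i$ is $\varepsilon_i=J_i^N(\alpha)-\inf_\beta J_i^N(\alpha^{-i},\beta)$, the infimum being over her strategies. The profile is an *$\varepsilon$-equilibrium* if $\frac1N\sum_i\varepsilon_i\le\varepsilon$.

**Remark 1 (What is covered).** Take $\Omega=\Omega^0\times\mathcal C^N$, where $\Omega^0$ carries lotteries and observation noises. Then $\mathbb G^i$ may be generated by $X^i$ and any nonanticipative function of $\omega_0$ and of all the states. This includes full information, observation networks, noisy or delayed statistics, and mediators who watch the states. After a deviation the other players apply the same functions to their observations, so they do react to it.

If $\omega_0$ is a profile of feedback strategies and player $i$ is told the $i$-th one, we obtain correlated equilibria in Aumann's sense. What is excluded is the direct observation of other players' actions.

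## 4. Formulation of the mean field game

**Definition 3 (Correlated flow).** A *correlated flow* $(\lambda,\mu)$ consists of

1. a Polish probability space $(\Omega^0,\mathbb P^0)$ and a random flow $\mu:\Omega^0\to\mathcal C(\mathcal P)$;
2. a grid $0=t_0<\dots<t_L=T$ and a finite set $A_0\subset A$;
3. Borel maps $\Lambda_l:\Omega^0\times\mathcal C\to A_0$, $l<L$, with $\Lambda_l(\omega_0,x)=\Lambda_l(\omega_0,x_{\cdot\wedge t_l})$.

On $\Omega^0\times\mathcal C$, with $\mathbb Q=\mathbb P^0\otimes\mathbb W$ and canonical process $X$, we set $a_l=\Lambda_l(\omega_0,X)$ and $\lambda_t=a_l$ on $[t_l,t_{l+1})$.

A *deviation* is an $A$-valued process $\beta$, progressive for the completed filtration generated by $X$ and $\lambda$. With $b^\beta_t=b(t,X_t,\mu_t,\beta_t)$, put
$$Z^\beta=\exp\Big(\int_0^Tb^\beta_t\cdot dX_t-\frac12\int_0^T|b_t^\beta|^2dt\Big),\qquad\Gamma^\beta=\int_0^Tf(t,X_t,\mu_t,\beta_t)dt+g(X_T,\mu_T).\tag{4.1}$$
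Let $\mathbb P^\beta=Z^\beta\,\mathbb Q$ and $J(\beta,\mu)=\mathbb E^{\mathbb Q}[Z^\beta\Gamma^\beta]$.

By Lemma A.1, costs are continuous for convergence in measure of the control. It therefore suffices to consider step deviations. These are *rules*, that is, nonanticipative Borel functions $\beta(t,X,a)$.

**Definition 4 ($\varepsilon$-correlated solution).** A correlated flow is an *$\varepsilon$-correlated solution* if:

- (i) Optimality: $J(\lambda,\mu)\le J(\beta,\mu)+\varepsilon$ for every deviation $\beta$.
- (ii) Consistency: $\mu_t=\mathbb P^\lambda(X_t\in\cdot\mid\mu)$ a.s., for every $t$.

For a general correlated flow, the *defect* is $(\mathbb E\,D(\mu,\Psi)^2)^{1/2}$, where $\Psi_t=\mathbb P^\lambda(X_t\in\cdot\mid\mu)$. Lemma A.2 shows that a small defect can be removed.

**Remark 2 (Relation with other notions).** Consistency is as in [CF, CCF]. Deviations that use only $X$ give the closed loop analogue of the coarse solutions of [CCF]. Deviations that use the whole function $\Lambda(\omega_0,\cdot)$ give Aumann's notion. Definition 4 lies in between, as the extensive-form equilibria of [vSF] do. A deviation leaves the law of $\mu$ unchanged, but it changes the later recommendations, because they depend on $X$.

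## 5. From $N$-player equilibria to correlated solutions

**Theorem 5.1.** *Let $N\ge2$ and let $\alpha$ be an $\varepsilon$-equilibrium under any information structure. There is an $(\varepsilon+C\delta_N)$-correlated solution $(\lambda,\mu)$ such that*
$$\mathcal W\big(\mathrm{Law}(\mu),\mathbb P^\alpha\circ(\mu^N)^{-1}\big)+\Big|J(\lambda,\mu)-\frac1N\sum_iJ^N_i(\alpha)\Big|\le C\delta_N .$$

The flow will be the empirical measure of $k$ players. The mediator will imitate one of the remaining players, chosen at random, as seen conditionally on this flow. Section 5.1 gives the construction. Section 5.2 shows that the conditioning barely disturbs a typical player's noise, and Section 5.3 compares the costs.

### 5.1 Construction of the correlated flow

Write $\mathbb P=\mathbb P^\alpha$. Let $k$ attain the minimum defining $\delta_N$, and write $\delta=\delta_N$.

Drawing $k$ independent uniform indices produces an i.i.d. sample from each $\mu^N_t$. Hence there are deterministic indices $i_1,\dots,i_k$ such that $\mu_t=\frac1k\sum_h\delta_{X^{i_h}_t}$ satisfies
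$$\mathbb E\,D(\mu,\mu^N)^2\le(T+1)r_k^2.\tag{5.1}$$
Let $S=\{i_1,\dots,i_k\}$ and $n=N-|S|\ge N/2$.

Choose step strategies $\lambda^j$, on a common grid and with values in a common finite set, such that
$$\mathbb E\int_0^T\big|(b,f)(t,X^j_t,\mu^N_t,\lambda^j_t)-(b,f)(t,X^j_t,\mu^N_t,\alpha^j_t)\big|^2dt\le r_k^2.\tag{5.2}$$
Let $a^j_l$ be the value of $\lambda^j$ on $[t_l,t_{l+1})$. For $j\notin S$, let $P^j$ be the $\mathbb P$-law of $(\mu,X^j,a^j)$. Let $\pi^j_l$ be the conditional law of $a^j_l$ given $(\mu,X^j_{\cdot\wedge t_l},a^j_0,\dots,a^j_{l-1})$.

Define a correlated flow $(\lambda,\mu)$ as follows. The lottery $\omega_0$ consists of independent draws of a flow with the $\mathbb P$-law of $\mu$, a uniform index $j\notin S$, and $L$ uniform variables. At time $t_l$ the mediator uses the $l$-th uniform variable to sample $a_l$ from $\pi^j_l$, evaluated at the flow and at the representative player's history.

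Let $\bar P^j$ be the $\mathbb P^\lambda$-law of $(\mu,X,a)$ given the index $j$. Under $\bar P^j$:

- $X_0\sim\nu$ is independent of $\mu$;
- $a_l$ has conditional law $\pi_l^j$;
- given $\mu$, the path up to $t_l$ and $a_0,\dots,a_l$, the path on $[t_l,t_{l+1}]$ has the law $\kappa_l(\mu,X_{t_l},a_l)$ of the diffusion with drift $b(t,\cdot,\mu_t,a_l)$ started at $X_{t_l}$.

### 5.2 An entropy estimate

**Lemma 5.2.** *With $H_j=H(P^j|\bar P^j)$, we have $\sum_{j\notin S}H_j\le CN\delta^2$.*

*Proof.* The process $\mu$ is $\mathbb F$-adapted. So we may define $\hat{\mathbb P}$ from $\mathbb Q$ by giving $X^j$ the drift $\hat b^j_t=b(t,X^j_t,\mu_t,\lambda^j_t)$ for $j\notin S$, and zero drift for $j\in S$. By (5.1) and (5.2),
$$H(\mathbb P|\hat{\mathbb P})=\frac12\mathbb E\int_0^T\Big(\sum_{j\in S}|b^j_t|^2+\sum_{j\notin S}|b^j_t-\hat b^j_t|^2\Big)dt\le C(k+Nr_k^2)\le CN\delta^2 .$$
It remains to prove that $\sum_{j\notin S}H_j\le H(\mathbb P|\hat{\mathbb P})$.

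Let $\mathcal H_t=\mathcal F_t\vee\sigma(X^S)$, where $X^S$ denotes the entire paths of the players in $S$. Let $\Delta^j_l$ be the path of $X^j$ on $[t_l,t_{l+1}]$.

Under $\mathbb Q$, the increments of all coordinates after $t$ are independent of each other and of $\mathcal F_t$. Hence $(X^j)_{j\notin S}$ is an $(\mathcal H_t)$-Brownian motion, and the density process of $\hat{\mathbb P}$ is an $(\mathcal H_t)$-martingale. Its multiplicative increment over $[t_l,t_{l+1}]$ is a product over $j\notin S$. The $j$-th factor depends only on $\Delta^j_l$ and on the $\mathcal H_{t_l}$-measurable pair $(\mu,a^j_l)$. By Bayes' formula, under $\hat{\mathbb P}$:

- given $X^S$, the variables $(X_0^j)_{j\notin S}$ are i.i.d. with law $\nu$;
- given $\mathcal H_{t_l}$, the paths $(\Delta^j_l)_{j\notin S}$ are independent with laws $\kappa^j_l=\kappa_l(\mu,X^j_{t_l},a^j_l)$.

The measures $P^j$ and $\bar P^j$ share the law of $\mu$ and the kernels $\pi_l^j$. So these contribute nothing in the chain rule for $H_j$. In the remaining terms, convexity of relative entropy allows us to condition on larger $\sigma$-fields:
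$$H_j\le\mathbb E\,H\big(\mathbb P(X^j_0\in\cdot\mid X^S)\,\big|\,\nu\big)+\sum_l\mathbb E\,H\big(\mathbb P(\Delta^j_l\in\cdot\mid\mathcal H_{t_l})\,\big|\,\kappa^j_l\big).$$

Relative entropy with respect to a product measure dominates the sum of the entropies of the marginals. Therefore, by the chain rule again, the sum over $j\notin S$ of the $l$-th terms is at most the increase of $H(\mathbb P|\hat{\mathbb P})$ between the $\sigma$-fields $\mathcal H_{t_l}$ and $\mathcal H_{t_{l+1}}$. The sum of the initial terms is at most its increase between $\sigma(X^S)$ and $\mathcal H_0$. These increases add up to at most $H(\mathbb P|\hat{\mathbb P})$. ∎

### 5.3 Proof of Theorem 5.1

*Costs.* Fix a rule $\beta$ and $j\notin S$. Then $\beta^j_t=\beta(t,X^j,a^j)$ is a strategy of player $j$. The cost of $\beta$ in the correlated flow, given the index $j$, is
$$J^j(\beta)=\mathbb E^{\bar P^j}[F],\qquad F=\frac{Z^\beta}{Z^\lambda}\,\Gamma^\beta .$$

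Since $P^j\ll\bar P^j$, the functional $F$ can be evaluated at $(\mu,X^j,a^j)$. Its integrands at time $t$ involve the flow only through $\mu_t$. Approximating them by step integrands shows that its stochastic integrals become the corresponding $\mathbb F$-integrals.

Write $\mathcal E(u)$ for the stochastic exponential of $\int u\cdot dW^j$ under $\mathbb P$, and set
$$u_t=b(t,X^j_t,\mu_t,\beta^j_t)-b^j_t,\qquad u'_t=b(t,X^j_t,\mu^N_t,\beta^j_t)-b^j_t,\qquad v_t=\hat b^j_t-b^j_t .$$
Then $Z^\beta/Z^\lambda=\mathcal E(u)/\mathcal E(v)$. On the other hand, $\mathcal E(u')$ is the density of $\mathbb P^{(\alpha^{-j},\beta^j)}$ with respect to $\mathbb P$. By (5.1) and (5.2), $u-u'$ and $v$ have norms at most $Cr_k$ in $L^2(dt\otimes\mathbb P)$. Lemma A.1 and (A.3) give
$$\big|\mathbb E^{P^j}F-J^N_j(\alpha^{-j},\beta^j)\big|\le Cr_k .$$

Lemma A.1 also bounds $F$ in $L^2(P^j)$ and in $L^2(\bar P^j)$. For densities $p,\bar p$ of these measures we have $\int(\sqrt p-\sqrt{\bar p})^2\le H_j$. Writing $p-\bar p=(\sqrt p-\sqrt{\bar p})(\sqrt p+\sqrt{\bar p})$ and using Cauchy–Schwarz, we get $|\mathbb E^{P^j}F-\mathbb E^{\bar P^j}F|\le C\sqrt{H_j}$. Thus, uniformly in $\beta$,
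$$|J^j(\beta)-J_j^N(\alpha^{-j},\beta^j)|\le C\big(r_k+\sqrt{H_j}\big).\tag{5.3}$$

By (5.2) and Lemma A.1, $|J^N_j(\alpha^{-j},\lambda^j)-J^N_j(\alpha)|\le Cr_k$. Apply (5.3) to $\beta$ and to $\lambda$, and average over $j\notin S$ using Lemma 5.2. Since regrets and costs are bounded and $|S|/N\le\delta$, we obtain
$$J(\lambda,\mu)-J(\beta,\mu)\le\varepsilon+C\delta,\qquad\Big|J(\lambda,\mu)-\frac1N\sum_iJ_i^N(\alpha)\Big|\le C\delta .$$

*Consistency.* We have $\Psi_t=\frac1n\sum_{j\notin S}\bar P^j(X_t\in\cdot\mid\mu)$. The same average with $P^j$ in place of $\bar P^j$ is within $2k/N$ of $\mathbb E[\mu^N_t\mid\mu]$ in total variation. By convexity of $\mathsf d$,
$$\mathsf d(\mu_t,\Psi_t)\le\mathbb E[\mathsf d(\mu_t,\mu^N_t)\mid\mu]+\frac{2k}N+\frac1n\sum_{j\notin S}\|P^j(\cdot\mid\mu)-\bar P^j(\cdot\mid\mu)\| .$$
By (5.1), Pinsker's inequality and Lemma 5.2, the defect is at most $C\delta$. Lemma A.2 replaces $\mu$ by a consistent flow, moving the flow and all costs by at most $C\delta$. Together with (5.1), this proves the theorem. ∎

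## 6. Approximate $N$-player equilibria

**Theorem 6.1.** *Let $(\lambda,\mu)$ be an $\varepsilon$-correlated solution and $N\ge2$. There are an information structure and a profile $\alpha$ such that, for every player $i$, we have $\varepsilon_i\le\varepsilon+Cr_N$ and*
$$\mathcal W\big(\mathrm{Law}(\mu),\mathbb P^\alpha\circ(\mu^N)^{-1}\big)+|J(\lambda,\mu)-J^N_i(\alpha)|\le Cr_N .$$

As in [CF, CCF], the flow serves as the correlation device.

*Proof.* Draw $\mu$, and then $\omega_0^1,\dots,\omega_0^N$ independently from $\mathbb P^0(\cdot\mid\mu)$. These variables are $\mathcal F_0$-measurable and independent of $X$ under $\mathbb Q$. Let $a^i_l=\Lambda_l(\omega^i_0,X^i)$, let $\alpha^i$ be the corresponding step process, and let $\mathbb G^i$ be generated by $X^i$ and $\alpha^i$. Write $\mathbb P=\mathbb P^\alpha$.

*Propagation of chaos.* Define $\bar{\mathbb P}$ like $\mathbb P$, with $\mu$ in place of $\mu^N$ in the drifts. Under $\bar{\mathbb P}$ and given $\mu$, the $X^i_t$ are i.i.d., with law $\mu_t$ by consistency.

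Put $G_t=\mathsf d(\mu^N_t,\mu_t)$ and $\bar G_t=\bar{\mathbb E}[G_t\mid\mu]$. The law of $\mu$ is the same under both measures, so $\mathbb E\bar G_t^2\le r_N^2$. McDiarmid's inequality gives $\bar{\mathbb P}(|G_t-\bar G_t|>s)\le2e^{-Ns^2/2}$, and hence
$$\bar{\mathbb E}\,e^{N(G_t-\bar G_t)^2/4}\le3 .$$
On $\mathcal F_t$, the entropy $H(\mathbb P|\bar{\mathbb P})$ is at most $\frac12K^2N\int_0^t\mathbb EG_s^2ds$. The variational formula for entropy therefore yields
$$\mathbb EG_t^2\le2r_N^2+\frac{8\log3}N+4K^2\int_0^t\mathbb EG_s^2\,ds .$$
By Gronwall's lemma, $\mathbb E\,D(\mu^N,\mu)^2\le Cr_N^2$.

*Deviations.* It suffices to consider strategies $\beta^i_t=\beta(t,X^i,a^i)$, where $\beta$ is a rule. Define $u,u'$ as in Section 5.3, for player $i$. By Lemma A.1,
$$\big|J^N_i(\alpha^{-i},\beta^i)-\mathbb E[\mathcal E(u)\,\Gamma^\beta(\omega_0^i,X^i)]\big|\le Cr_N .$$
The measure $\mathcal E(u)\,\mathbb P$ has $\mathbb Q$-density $Z^\beta(\omega^i_0,X^i)\prod_{j\ne i}Z^j$. Under $\mathbb Q$, the process $(X^j)_{j\neq i}$ is a Brownian motion for $\mathcal F_t\vee\sigma(X^i)$. So the last product has conditional mean $1$ given $\mathcal F_0\vee\sigma(X^i)$, and the expectation above equals $J(\beta,\mu)$. Apply this to $\beta$ and to $\lambda$. ∎

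## 7. The limit set

To pass to the limit we add continuity.

**Assumption B.** $\mathsf d$ is the bounded Lipschitz distance, and $b,f,g$ are jointly continuous.

A mediator can recommend rapidly alternating actions and check compliance with each of them separately. In the limit, the state alone does not record these checks. We therefore split each instant into a continuum of sub-instants $u\in[0,1]$, each with its own noise.

An *$\mathbb F$-white noise* $Y$ is a family of continuous $\mathbb R^d$-valued $\mathbb F$-martingales $Y_t(B)$, indexed by Borel sets $B\subset[0,1]$, with $Y_0=0$ and $\langle Y^i(B),Y^j(B')\rangle_t=\delta_{ij}\,t\,|B\cap B'|$.

**Definition 5 (Relaxed correlated solution).** Let $(\Omega,\mathcal F,\mathbb F,\mathbb Q)$ carry an $\mathbb F$-white noise $Y$ and independent $\mathcal F_0$-measurable variables $\xi\sim\nu$ and $\mu\in\mathcal C(\mathcal P)$. Let $\mathbb G\subset\mathbb F$ be a filtration to which $\xi$ and $Y$ are adapted. Put $X_t=\xi+Y_t([0,1])$.

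For an $A$-valued $\mathbb F$-predictable field $\beta_t(u)$, define $Z^\beta,\Gamma^\beta,\mathbb P^\beta$ and $J$ as in Section 4, with $dX_t$ replaced by $Y(dt,du)$ and $dt$ by $du\,dt$. A *control* is such a field that is $\mathbb G$-predictable.

The pair $(\lambda,\mu)$ is a *relaxed correlated solution* if $\lambda$ minimizes $J(\cdot,\mu)$ over controls and $\mu_t=\mathbb P^\lambda(X_t\in\cdot\mid\mu)$ a.s., for every $t$.

Under $\mathbb P^\beta$ the state follows the usual relaxed dynamics $dX_t=\int_0^1b(t,X_t,\mu_t,\beta_t(u))\,du\,dt+dW_t$.

**Theorem 7.1.** *Under Assumptions A and B, the laws of $\mu^N$, over all $N$, all information structures and all profiles, form a tight family. For a probability measure $\rho$ on $\mathcal C(\mathcal P)$, the following are equivalent:*

- *(i) $\rho$ is a limit point of the laws of $\mu^N$ under $\varepsilon_N$-equilibria, for some information structures and some $\varepsilon_N\to0$;*
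- *(ii) $\rho$ is the limit of the laws of the flows of $\varepsilon_n$-correlated solutions, for some $\varepsilon_n\to0$;*
- *(iii) $\rho$ is the law of the flow of a relaxed correlated solution.*

*In (i) one can arrange that the whole sequence converges and that every player's regret is at most $\varepsilon_N$.*

### 7.1 Tightness and the equivalence of (i) and (ii)

Empirical flows and consistent flows are the time marginals of random measures on $\mathcal C$. The means of these random measures are laws of Brownian motions with initial law $\nu$ and drift bounded by $K$, which form a tight family. Hence the laws of the flows are tight.

Since $D$ is a continuous metric on $\mathcal C(\mathcal P)$, two tight sequences whose $\mathcal W$-distance vanishes have the same limit points. Theorem 5.1 now gives (i)⇒(ii). Theorem 6.1, applied to the $N$-th solution, gives (ii)⇒(i) and the last assertion.

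### 7.2 Proof that (ii) implies (iii)

Let $(\lambda^n,\mu^n)$ be the $\varepsilon_n$-correlated solutions. Apply Lemma A.3 under their reference measures, with $B=A$, $c^n=\lambda^n$ and $\zeta^n=\mu^n$. In its notation, set $\mu=\zeta$ and $\lambda_t(u)=c_t(u)$. Then $\mu$ has law $\rho$ and is independent of $\xi$.

For a Borel $A$-valued function $\gamma(t,e,\Xi_{\cdot\wedge t})$, define a density and a cost as in Definition 5, using $M$ and $\mathsf q$ in place of $Y$ and $du\,dt$. By Lemma A.3(iii), a control $\beta$ has the same density and cost as $\gamma=\beta_t(U_t(e))$. The control $\lambda$ corresponds to $\gamma(t,(c,v),\cdot)=c$.

Suppose that $\gamma$ is $\Pi$-a.e. continuous. Then $\gamma(t,e^n_t,\Xi^n_{\cdot\wedge t})$ is a deviation in the $n$-th correlated flow. Its cost converges to that of $\gamma$, by Lemma A.3(ii) and the $L^2$ bound on the densities. In particular $J(\lambda^n,\mu^n)\to J(\lambda,\mu)$, and so $J(\lambda,\mu)$ is at most the cost of $\gamma$.

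Such functions $\gamma$ are dense in measure, because the sets with null boundary form an algebra generating the Borel $\sigma$-field. By Lemma A.1, $\lambda$ is optimal among all controls.

Finally, for bounded continuous $G$ and $h$, the identity
$$\mathbb E\Big[Z^{\lambda^n}G(\mu^n)\Big(h(X^n_t)-\int h\,d\mu^n_t\Big)\Big]=0$$
passes to the limit in the same way. This is consistency.

### 7.3 Proof that (iii) implies (ii)

Fix a relaxed correlated solution and $\eta>0$. We first reduce the recommendation to finitely many messages. We then realize the sub-instants by fast switching, and check that this creates no profitable deviation.

We use the following fact twice.

**(R)** *Let $\zeta$ be $\mathcal F_0$-measurable, and let $c_0,\dots,c_{L-1}$ be finite-valued, with $c_l$ being $\mathcal F_{t_l}$-measurable. Without changing the law of $(\zeta,\xi,Y,c)$, we may assume that $c_l$ is a function of $\zeta$, $\xi$, the noise up to $t_l$, and uniform variables independent of $(\zeta,\xi,Y)$.*

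Indeed, the increments of $Y$ after $t_l$ are independent of $\mathcal F_{t_l}$. So the conditional law of $c_l$ given $(\zeta,\xi,Y,c_0,\dots,c_{l-1})$ involves $Y$ only up to $t_l$, and we sample from these laws in turn.

*Step 1: finitely many messages.* Consider uniform dyadic partitions $(t_l)_{l\le L}$ of $[0,T]$ and $(I_r)_{r\le p}$ of $[0,1]$, a finite set $A_0\subset A$, and $\mathcal A=(A_0^p)^L$.

A *device* is an $\mathcal A$-valued variable $\mathbf a$ with $\mathbf a_l$ being $\mathcal F_{t_l}$-measurable. It recommends $\hat\lambda_t(u)=\mathbf a_{l,r}$ on $(t_l,t_{l+1}]\times I_r$.

A *plan* is a family $(\beta^a)_{a\in\mathcal A}$ of fields, predictable for the filtration of $(\xi,Y)$, such that
$$\beta^a=\beta^{a'}\text{ on }[0,t_{l+1}]\quad\text{whenever }a\text{ and }a'\text{ agree up to index }l.\tag{7.1}$$
Its cost is
$$J(\beta^{\mathbf a},\mu)=\sum_{a\in\mathcal A}\mathbb E\big[\mathbf 1_{\{\mathbf a=a\}}Z^{\beta^a}\Gamma^{\beta^a}\big].\tag{7.2}$$
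Obeying is a plan. Call the device *$\eta$-good* if obeying is $\eta$-optimal among plans and the defect of $(\hat\lambda,\mu)$ is at most $\eta$.

The recommendations of $\mathbb G$-adapted devices are dense in measure among controls, and for such devices every plan defines a control. Taking $\hat\lambda$ close to $\lambda$ and using Lemma A.1, we obtain an $\eta/2$-good device. By (R), we may assume that $\mathbf a_l$ is a function of $\xi$, the noise up to $t_l$, and a variable $\omega_0$ that contains $\mu$ and is independent of $(\xi,Y)$.

Outside an event of arbitrarily small probability, this function coincides with one that uses the noise only through finitely many dyadic rectangles in $[0,t_l]\times[0,1]$. Suppose $\mathbf a$ is changed on an event of probability $\pi$. By (7.2) and the $L^2$ bound on densities, the cost of every plan changes by at most $C\sqrt\pi$. So does the law of $(\mu,X)$ under obedience, in total variation.

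We then refine the partitions, which only repeats messages. This gives an $\eta$-good device of the form
$$\mathbf a_l=\Lambda_l(\omega_0,\xi,y_0,\dots,y_{l-1}),\qquad y_l=\big(Y_{t_{l+1}}(I_r)-Y_{t_l}(I_r)\big)_{r\le p}.$$

*Step 2: fast switching.* Divide each $[t_l,t_{l+1})$ into $np$ equal intervals, labelled cyclically by $1,\dots,p$. Let $\iota^n_t$ be the label at time $t$. On $\Omega^0\times\mathcal C$, set
$$y^n_{l,r}=\int_{t_l}^{t_{l+1}}\mathbf 1_{\{\iota^n_t=r\}}dX_t,\qquad\mathbf a^n_l=\Lambda_l(\omega_0,X_0,y^n_0,\dots,y^n_{l-1}),$$
and $\lambda^n_t=\mathbf a^n_{l,\iota^n_t}$ on $[t_l,t_{l+1})$. Then $(\lambda^n,\mu)$ is a correlated flow, and $(X_0,y^n)$ has the law of $(\xi,y)$ for every $n$.

Choose a rule $\beta^n$ whose cost is within $1/n$ of the infimum. The recommendations before $t_{l+1}$ are functions of $\mathbf a^n_0,\dots,\mathbf a^n_l$. So $\beta^n$ can be written as $\beta^{n,\mathbf a^n}$, for a family $(\beta^{n,a})_{a\in\mathcal A}$ of nonanticipative functions of $X$ alone that satisfies (7.1) for a.e. $t$.

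Apply Lemma A.3 on $(\mathcal C,\mathbb W)$ with $B=\{1,\dots,p\}\times A^{\mathcal A}$, $c^n=(\iota^n,(\beta^{n,a})_a)$ and constant $\zeta^n$. In the limit we obtain $\xi$, a white noise $Y$ and a field $c_t(u)=(r,(\beta^a_t(u))_a)$ for $u\in I_r$. This family satisfies (7.1) a.e., since that condition is closed.

For each fixed $\omega_0$, Lemma A.3(ii) gives the joint convergence in law of $X$, $y^n$ and all the variables $Z^{\beta^{n,a}}$ and $\Gamma^{\beta^{n,a}}$. The law of $(X_0,y^n)$ does not depend on $n$. So Lusin's theorem lets us include the Borel functions $\mathbf 1_{\{\mathbf a^n=a\}}$ in this convergence. Integrating over $\omega_0$, we find that $J(\beta^n,\mu)$ converges to the expression (7.2) for the limit family, which is independent of $\omega_0$.

The same argument, applied to obedience, gives $J(\lambda^n,\mu)\to J(\hat\lambda,\mu)$. It also gives weak convergence of the law of $X$ under obedience, for each $\omega_0$. Hence the defects converge too.

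*Step 3: the limit family is no better than a plan.* The limit family may use more randomness than $(\xi,Y)$. Approximate it in measure by step families satisfying (7.1), and apply (R) with constant $\zeta$. The approximating family is then a function of $(\xi,Y)$ and of uniform variables independent of $(\omega_0,\xi,Y)$. By Fubini's theorem its cost is an average of costs of plans, so it is at least $J(\hat\lambda,\mu)-\eta$. By Lemma A.1, the same bound holds for the limit family.

Thus, for some large $n$, the correlated flow $(\lambda^n,\mu)$ is $2\eta$-optimal and has defect at most $2\eta$. Lemma A.2 gives a $C\eta$-correlated solution whose flow has law within $C\eta$ of $\rho$ for $\mathcal W$. Letting $\eta\to0$ and using Section 7.1 proves (ii), and with it Theorem 7.1. ∎

### 7.4 Monotone games

The argument of Lasry and Lions [LL] applies to correlated solutions.

**Corollary 7.2.** *In addition to Assumptions A and B, let $b=b(t,x,a)$ and $f=f_0(t,x,a)+f_1(t,x,m)$, with $f_0,f_1$ bounded and continuous. Suppose that, for all distinct flows $m,m'$,*
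$$Q(m,m'):=\int_0^T\!\!\int\big(f_1(t,\cdot,m_t)-f_1(t,\cdot,m'_t)\big)d(m_t-m'_t)\,dt+\int\big(g(\cdot,m_T)-g(\cdot,m'_T)\big)d(m_T-m'_T)>0 .$$
*Then there is a single deterministic flow to which $\mu^N$ converges in probability, along every sequence of $\varepsilon_N$-equilibria with $\varepsilon_N\to0$, whatever the information structures.*

*Proof.* Take an $\varepsilon$-correlated solution $(\lambda,\mu)$ and an $\varepsilon'$-correlated solution $(\lambda',\mu')$, with independent lotteries. For fixed $\omega_0'$, the feedback $\lambda'(\omega_0',X)$ is a deviation from the first, and symmetrically. The law of the state under this deviation does not depend on $\omega_0$, because $b$ does not depend on $m$.

Average the two optimality inequalities over the lotteries and add them. The terms with $f_0$ cancel, and consistency gives $\mathbb E\,Q(\mu,\mu')\le\varepsilon+\varepsilon'$. Since $Q$ is bounded and continuous, any two limit laws in Theorem 7.1 satisfy $\iint Q\,d\rho\,d\rho'\le0$. So they are the same Dirac mass. ∎

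## 8. Two examples

In both examples $d=1$, $\nu=\delta_0$ and $b(t,x,m,a)=a$. The mediator draws a uniform sign $\theta$. A *signal* is a sign $s$ with $\mathbb P(s=\theta\mid\theta)=3/4$.

### 8.1 Comparison with weak mean field game solutions

This is a bounded variant of the example in [CCF]. Let $A=[-1,1]$, $f=0$ and $g(x,m)=-\tanh(x)\int\tanh\,dm$. Set
$$\lambda\equiv s,\qquad\mu_t=\tfrac34\mathcal N(\theta t,t)+\tfrac14\mathcal N(-\theta t,t).$$
This correlated flow is consistent, and $\int\tanh\,d\mu_T=c\,\theta$ with $c>0$.

Under any deviation, $X$ is independent of $\theta$ given $s$. Hence $J(\beta,\mu)=-\frac c2\mathbb E^{\mathbb P^\beta}[s\tanh X_T]$, which is minimal for $\beta\equiv s$. So $(\lambda,\mu)$ is a $0$-correlated solution, and $\mu$ is a limit of approximate equilibria.

It is not a weak equilibrium in the sense of [L20, Definition 2.5]. A player who observes the flow learns $\theta$ at once. Her only optimal control is then $\theta$, which generates $\mathcal N(\theta t,t)\neq\mu_t$.

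### 8.2 Information as a reward in a displacement monotone game

Let $T=2$, $A=\mathbb R$, $f=a^2/2$ and $g(x,m)=\frac q2(x-\bar m)^2$, where $\bar m$ is the mean of $m$. This is a special case of the model of [CFS], and it is displacement monotone. Against a terminal mean $y$, the optimal state has terminal mean $2qy/(1+2q)$. So the MFG has a unique solution, with $\bar m_2=0$. The open loop and closed loop equilibria computed in [CFS] converge to it.

Let $s^1,\dots,s^N$ be signals, independent given $\theta$, and fix a threshold $\ell$. Player $i$ observes $s^i$ and her own state. At time $1$ she is told $\theta$ if and only if $s^iX^i_1>\ell$. Disclosure thus acts as a reward, an idea familiar from single-agent information design [ES].

The data are unbounded, so we argue directly. A strategy is admissible if its Girsanov exponential is a martingale. The players are then independent given $\theta$.

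**Proposition 8.1.** *Let $q\ge400$ and $z\ge1$. For every $N\ge2$ there are a threshold $\ell$ and an exact Nash equilibrium with $\mathbb E[X^i_2\mid\theta]=z\theta$ for all $i$. As $N\to\infty$, $\mathbb E(\bar\mu^N_2-z\theta)^2\to0$.*

*Proof.* Put $q'=q(1-1/N)^2\ge100$ and $k=q'/(1+q')$. Suppose the other players' terminal states have conditional mean $z\theta$. Up to a constant, player $i$ then minimizes
$$\mathbb E\Big[\frac12\int_0^2\beta_t^2dt+\frac{q'}2(X_2-z\theta)^2\Big].$$
The expected control cost is the relative entropy of the controlled law with respect to Wiener measure. By the Gibbs variational principle, a terminal cost $\Phi$ has value $-\log\mathbb E^{\mathbb Q}e^{-\Phi}$. The optimal law has density proportional to $e^{-\Phi}$, and it comes from an admissible strategy by martingale representation. We apply this on each half of the horizon.

*Second half.* Let $y=\mathbb E[z\theta\mid\mathcal G^i_1]$. It equals $z\theta$ after disclosure and $zs/2$ otherwise. Up to a constant, the value at time $1$ is
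$$\frac k2(X_1-y)^2+\frac{q'}2\mathrm{Var}(z\theta\mid\mathcal G^i_1).$$
The optimal $X_2$ is conditionally Gaussian, with mean $(X_1+q'y)/(1+q')$ and variance $1/(1+q')$.

*First half.* Put $R=sX_1$. Average the value above over $\theta$, given $s$ and $X_1$. Up to a constant, we get
$$\frac k2\Big(R-\frac z2\Big)^2-V\,\mathbf 1_{\{R>\ell\}},\qquad V=\frac38(q'-k)z^2 .$$
So the optimal $R$ is independent of $(\theta,s)$, with law proportional to $e^{V\mathbf 1_{\{x>\ell\}}}\gamma(dx)$. Here $\gamma$ is Gaussian, with mean $x_0=\frac{kz}{2(1+k)}\in(0,z/4)$ and variance $\frac1{1+k}\in(\frac12,1)$.

*Fixed point.* Let $P=\mathbb P(R>\ell)$. By symmetry, $\mathbb E[X_2\mid\theta]=\theta\,\mathbb E[\theta X_2]$, and
$$(1+q')\,\mathbb E[\theta X_2]=\tfrac12\mathbb ER+q'z\big(1-\tfrac34(1-P)\big).$$
We therefore have an equilibrium as soon as
$$F(\ell):=\mathbb ER-2z-\tfrac32q'z(1-P)=0 .$$

The function $F$ is continuous, and $F(-\infty)=x_0-2z<0$. Now take $\ell=3z$. A standard Gaussian exceeds $x\geq0$ with probability at least $e^{-x^2}/3$, so $\gamma((3z,\infty))\ge e^{-18z^2}/3$. Hence
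$$1-P\le3e^{-(V-18z^2)}\le3e^{-q'/6},\qquad q'(1-P)<10^{-4}.$$
Since $\mathbb E[R\mid R\le3z]\ge-1$, we obtain $F(3z)\ge z-(1-P)(3z+1+\frac32q'z)>0$. So $F$ has a zero.

Finally, the density of $R$ with respect to $\gamma$ is at most $e^{qz^2}$. The variance of $X_2$ is thus bounded uniformly in $N$, and conditional independence gives the convergence. ∎

Monitoring is essential to this construction. If $\theta$ is always disclosed, or never, the fixed point equation forces $z=0$.

## Appendix A. Auxiliary results

Let $W$ be a Brownian motion. For a progressive process $u$, write $\mathcal E(u)=\exp(\int u\cdot dW-\frac12\int|u|^2dt)$ and $\|u\|^2=\mathbb E\int|u|^2dt$.

**Lemma A.1.** *If $u,u',v$ are bounded by $2K$, then*
$$\mathbb E\big[(\mathcal E(u)/\mathcal E(v))^2\big]\le C,\qquad\mathbb E\big|\mathcal E(u)/\mathcal E(v)-\mathcal E(u')\big|\le C(\|u-u'\|+\|v\|).$$
*The same holds if $W$ is replaced by a white noise, or by the martingale measure of Lemma A.3, and $dt$ by its intensity.*

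*Proof.* The logarithms are sums of a bounded term and a continuous martingale with bounded bracket. This gives the moment bound. For the second bound, use $|e^x-e^y|\le(e^x+e^y)|x-y|$, Cauchy–Schwarz and Itô's isometry. ∎

**Lemma A.2.** *Let $(\lambda,\mu)$ be a correlated flow with defect $\eta$. There is a $\sigma(\mu)$-measurable flow $\mu'$ such that $(\lambda,\mu')$ is consistent, $\mathbb E\,D(\mu,\mu')^2\le C\eta^2$, and $|J(\beta,\mu)-J(\beta,\mu')|\le C\eta$ for every deviation $\beta$.*

*Proof.* For a $\sigma(\mu)$-measurable flow $m$, let $\Psi(m)$ be the conditional law of the path $X$ given $\mu$, when the drift is $b(t,X_t,m_t,\lambda_t)$. Let $\Psi_t(m)$ be its time marginals. Pinsker's inequality gives, almost surely,
$$\|\Psi_t(m)-\Psi_t(m')\|^2\le K^2\int_0^t\mathsf d(m_s,m'_s)^2ds ,$$
and the same bound holds for the path laws up to time $t$.

Since $\mathsf d\le\|\cdot\|$, the Picard iterates starting from $\mu$ converge in total variation to a flow with $\mu'_t=\Psi_t(\mu')$. It is consistent by the tower property. Moreover,
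$$\mathsf d(\mu_t,\mu'_t)^2\le2\,\mathsf d(\mu_t,\Psi_t(\mu))^2+2K^2\int_0^t\mathsf d(\mu_s,\mu'_s)^2ds .$$
Gronwall's lemma bounds $D(\mu,\mu')$, and Lemma A.1 then bounds the costs. ∎

For the last lemma, let $B$ be a compact metric space and $E=B\times[0,1]$. Let $(\varphi_r)$ be a dense sequence in $C(E)$ with $\varphi_1=1$.

For each $n$, consider a filtered probability space carrying a Brownian motion $X^n$ with initial law $\nu$, a $B$-valued progressive process $c^n$, and a variable $\zeta^n$ measurable at time $0$. Assume that the $\zeta^n$ take values in a fixed Polish space and have tight laws.

Set $e^n_t=(c^n_t,\,k_nt\bmod1)$. By the Riemann–Lebesgue lemma, we may take $k_n$ so large that the occupation measure $\delta_{e^n_t}(de)\,dt$ is within $1/n$ of $\delta_{c^n_t}(dc)\,dv\,dt$ in expected bounded Lipschitz distance. Put
$$\Xi^n_t=\Big(X^n_0,\ \Big(\int_0^t\varphi_r(e^n_s)ds,\ \int_0^t\varphi_r(e^n_s)dX^n_s\Big)_{r\ge1}\Big).$$

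**Lemma A.3.** *Along a subsequence, $(\zeta^n,\Xi^n)$ converges in law to some $(\zeta,\Xi)$. Let $\mathbb G$ be the completed filtration of $\Xi$, and $\mathbb F=\mathbb G\vee\sigma(\zeta)$.*

*(i) There are a $\mathbb G$-predictable probability kernel $q_t(dc)$ and a continuous orthogonal $\mathbb F$-martingale measure $M$ on $E$, with intensity $\mathsf q=q_t(dc)\,dv\,dt$, such that*
$$\Xi_t=\Big(\xi,\ \Big(\int_{[0,t]\times E}\varphi_r\,d\mathsf q,\ M_t(\varphi_r)\Big)_{r\geq1}\Big).$$

*(ii) Let $\Pi$ be the image of $\mathsf q(dt,de)\,\mathbb Q(d\omega)$ under $(t,e,\zeta,\Xi_{\cdot\wedge t})$. Let $\psi$ be bounded, Borel and $\Pi$-a.e. continuous. Then the integrals of $\psi(t,e^n_t,\zeta^n,\Xi^n_{\cdot\wedge t})$ against $dt$ and $dX^n_t$ converge in law to $\int\psi\,d\mathsf q$ and $\int\psi\,dM$. The convergence is joint with $(\zeta^n,\Xi^n)$ and over finitely many $\psi$.*

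*(iii) There are $\mathbb G$-predictable maps $U_t:E\to[0,1]$ and $c_t:[0,1]\to B$ such that $U_t$ sends $q_t(dc)\,dv$ to Lebesgue measure and $c_t(U_t(c,v))=c$ a.e. The image $Y$ of $M$ under $U$ is a white noise, and*
$$\int\phi_t(u)\,Y(dt,du)=\int\phi_t(U_t(e))\,M(dt,de)$$
*for bounded predictable $\phi$. If $B=\{1,\dots,p\}\times B'$ and $q_t(\{r\}\times B')=1/p$ for all $r$, we may arrange that $c_t(u)\in\{r\}\times B'$ for a.e. $u\in I_r=(\frac{r-1}p,\frac rp]$.*

*Proof.* (i) Each coordinate of $\Xi^n$ is Lipschitz in time or is a martingale with Lipschitz bracket, uniformly in $n$. So the laws are tight.

The time integrals determine the occupation measure continuously. Their limits are therefore integrals against a $\mathbb G$-adapted random measure $\mathsf q$. It has the stated form by the choice of $k_n$ and predictable disintegration [L15, Lemma 3.2].

The martingale coordinates have bounded moments, so the martingale identities pass to the limit. Thus the limits $M(\varphi_r)$ are $\mathbb F$-martingales with
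$$\langle M^i(\varphi_r),M^j(\varphi_s)\rangle_t=\delta_{ij}\int_{[0,t]\times E}\varphi_r\varphi_s\,d\mathsf q .$$
Extension by isometry gives $M$.

(ii) Consider finite sums $\psi'$ of terms $\mathbf 1_{(s,s']}(t)\,\varphi_r(e)\,G(\zeta,\Xi_{\cdot\wedge s})$, with $G$ bounded and continuous. For these the claim follows from the continuous mapping theorem. They are dense in $L^2(\Pi)$ and $\Pi$-a.e. continuous.

The measures $\Pi^n$, defined like $\Pi$ from the $n$-th system, converge weakly to $\Pi$. Hence $\|\psi-\psi'\|_{L^2(\Pi^n)}\to\|\psi-\psi'\|_{L^2(\Pi)}$. Itô's isometry and Cauchy–Schwarz extend the claim to $\psi$.

(iii) Fix a Borel injection $\jmath:B\to\mathbb R$, and let $F_t$ be the distribution function of $\jmath$ under $q_t$. Set
$$U_t(c,v)=F_t(\jmath(c)-)+v\,q_t(\{c\}),\qquad c_t(u)=\jmath^{-1}(F_t^{-1}(u)),$$
with a fixed value where the last expression is undefined. These are the distributional transform and the quantile map, which have the stated properties.

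Define $Y_t(I)=\int_{[0,t]\times E}\mathbf 1_I(U_s(e))\,M(ds,de)$. It has the brackets of a white noise. The identity for integrals holds for elementary $\phi$ and extends by isometry. For the last assertion, choose $\jmath$ so that it maps $\{r\}\times B'$ into $(r-1,r)$. ∎
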